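\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{result}{Result}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{NOON states of any even photon number and\\ multi-pair bilateral emission from a vibrating mirror}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mirror vibrating between two cavities can turn phonons into entangled photons without any drive. This conversion is known for two- and four-photon NOON states, and for the emission of one photon pair on each side. Here we extend it to every order. We show that a single phonon converts into a $2n$-photon state for every $n$. In the weak-coupling limit, the NOON fidelity of this state is $0.9846$ for six photons, exceeds $0.99$ for all larger photon numbers, and tends to $0.9949$. No detuning raises these values. Starting instead from several phonons of a slower mirror, the same Hamiltonian gives fidelities arbitrarily close to one for every $n$. We also show that one phonon can emit any prescribed numbers of photon pairs on the two sides. Finally, a mirror with $n+1$ vibrational modes generates the $2n$-photon NOON state, still without a drive, in a time polynomial in $n$. All results are analytical, and the error with respect to the full lossless dynamics is controlled.
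\end{abstract}

\tableofcontents

\section{Introduction}

Radiation pressure couples confined light to the motion of massive objects, and cavity optomechanics uses this coupling to prepare and probe their quantum states~\cite{Aspelmeyer}. When a boundary moves at a frequency comparable to that of the field, it also creates photon pairs out of the vacuum. This is the dynamical Casimir effect~\cite{Moore}, which has been observed in a superconducting circuit~\cite{Wilson}.

If the mirror is itself quantized~\cite{Law}, pair creation becomes a reversible exchange between phonons and photons, signalled by Casimir--Rabi splittings~\cite{Macri}. Later studies of a single cavity addressed resonances in which two or three phonons produce one photon pair~\cite{Ferreri,Zhong}. A two-sided mirror placed between two cavities adds a further process, the hopping of photon pairs from one side to the other~\cite{Russo}.

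The closest work to ours is that of Mercurio \emph{et al.}~\cite{Mercurio}. They found that the two-sided mirror generates two- and four-photon NOON states, which are a resource for phase estimation~\cite{Giovannetti}. They also found that one phonon can emit a photon pair into each cavity, and named this the Janus effect. Their effective Hamiltonians stop at third order, and we know of no extension to more photons. Two-photon NOON states have also been predicted in modulated Casimir arrays~\cite{Stassi}, while higher NOON states can be built with qubits and pulse sequences~\cite{Wang}.

Two obstacles appear at higher orders. From six photons on, pair hopping mixes the NOON state with other states of the same energy, and it acts much faster than the phonon--photon conversion. Moreover, the virtual paths carry different signs, so a resonance may have zero coupling. This happens for the Janus effect when the mirror is centred~\cite{Mercurio}, and similar cancellations occur in other vibration-mediated conversions~\cite{Liu}.

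The present work overcomes both obstacles for every photon number allowed by parity. We obtain the resonant couplings from a formal solution of the classical equations of motion. This idea goes back to the calculation of threshold amplitudes in field theory~\cite{Brown,Voloshin}; other arbitrary-order methods have been developed for driven systems~\cite{Xiao,Huang}. What we add is a proof that the couplings do not vanish, a determination of the states they produce, and a scheme that avoids their high order in the coupling strength.

The article is organized as follows. Section~\ref{sec:model} presents the model and its reduction to two levels. We then treat (i) $2n$-photon entanglement from one phonon in Sec.~\ref{sec:one}, (ii) arbitrarily high fidelity from several phonons in Sec.~\ref{sec:many}, (iii) the Janus effect of any order in Sec.~\ref{sec:janus}, and (iv) polynomial-time generation in Sec.~\ref{sec:fast}. Section~\ref{sec:conc} discusses the scope of the results. The proofs are collected in Appendices~\ref{app:eff}--\ref{app:fast}.

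\section{Quantum Model}\label{sec:model}

We use the Hamiltonian of Refs.~\cite{Russo,Mercurio}, with cavity modes $\hat a,\hat c$ and mirror mode $\hat b$ ($\hbar=1$):
\begin{equation}\label{eq:H}
\hat H=\omega_a\hat n_a+(\omega_b+g^2\Delta)\,\hat n_b+\omega_c\hat n_c-\frac g2\left(\hat x_a^2-\Omega^2\hat x_c^2\right)\hat x_b .
\end{equation}
Here $\hat n_o=\hat o^\dagger\hat o$, $\hat x_o=\hat o+\hat o^\dagger$, and $\Omega=\omega_c/\omega_a$ is set by the mirror position. The frequency $\omega_b$ satisfies a bare resonance condition exactly, and the detuning $g^2\Delta$ compensates the level shifts. Fock states are written $\ket{n_a,n_b,n_c}$.

The cubic Hamiltonian~\eqref{eq:H} is unbounded below. We define the evolution by any self-adjoint extension from the finite combinations of Fock states; one exists because $\hat H$ is real. Results~\ref{res:one}--\ref{res:janus} also hold for any sufficiently high Fock-space cutoff.

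Each cavity conserves its photon-number parity, so only even numbers arise from the vacuum. For $\Omega=1$, the reflection $\hat a\leftrightarrow\hat c$, $\hat b\to-\hat b$ is a further symmetry. We start from $\ket{0,k,0}$ and consider two families of resonances.
\begin{itemize}
\item \emph{Symmetric:} $\omega_a=\omega_c=\omega$ and $k\omega_b=2n\omega$, with $n\ge2$ and either $k=1$ or $k+n$ prime. The order of the process is $r=2n+k-2$. The resonant photon space $\cP$ consists of the $2n$-photon states with even occupations and parity $(-1)^k$ under $\hat a\leftrightarrow\hat c$.
\item \emph{Janus:} $\Omega$ irrational, $k=1$, and $\omega_b=2p\omega_a+2q\omega_c$ with $p,q\ge1$. The order is $r=2p+2q-1$, and $\cP$ is spanned by $\ket{2p,0,2q}$.
\end{itemize}

In both cases the effective Hamiltonian contains a conversion term $R(\hat a^\dagger,\hat c^\dagger)\,\hat b^k+\text{H.c.}$, where $R$ is a polynomial proportional to $g^r$. To find it, let $u,v,z$ be commuting variables and $\cD=\omega_au\partial_u+\omega_cv\partial_v-\omega_bz\partial_z$. Starting from $\xi_a=u$, $\xi_c=v$, $\eta=z$, iterate
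\begin{equation}\label{eq:gen}
\begin{aligned}
(\cD^2-\omega_a^2)\,\xi_a&=-2g\omega_a\,\xi_a\eta, &\qquad (\cD^2-\omega_c^2)\,\xi_c&=2g\Omega^2\omega_c\,\xi_c\eta,\\
(\cD^2-\omega_b^2)\,\eta&=-g\omega_b\,\sigma, &\qquad \sigma&=\xi_a^2-\Omega^2\xi_c^2
\end{aligned}
\end{equation}
up to order $g^{r-1}$. Then
\begin{equation}\label{eq:R}
R(u,v)\,z^{k-1}=-\frac{g}{2k}\,[\sigma]_{\rm res},
\end{equation}
where $[\sigma]_{\rm res}$ is the part of $\sigma$ of order $g^{r-1}$ on which $\cD=\omega_b$.

Let $\ket\phi$ be the state of $\cP$ with the lowest second-order energy, and define
\begin{equation}\label{eq:G}
G=\sqrt{k!}\;\bra\phi R(\hat a^\dagger,\hat c^\dagger)\ket{0,0,0}.
\end{equation}
If $G\neq0$, there are a bounded detuning $\Delta(g)$ and an energy $E$ such that
\begin{equation}\label{eq:rabi}
e^{-i\hat Ht}\ket{0,k,0}=e^{-iEt}\left[\cos(Gt)\ket{0,k,0}-i\sin(Gt)\ket\phi\right]+\cO(g)
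\end{equation}
in norm, uniformly for $0\le t\le\pi/|G|$. The constant in $\cO(g)$ depends on the chosen resonance. Equations~\eqref{eq:R} and~\eqref{eq:rabi} are proved in Appendix~\ref{app:eff}. It remains to identify $\ket\phi$ and to show that $G\ne0$.

\subsection{$2n$-photon entanglement generation}\label{sec:one}

At a symmetric resonance, the second-order effective Hamiltonian on $\cP$ is
\begin{equation}\label{eq:M}
\hat H_{\rm eff}^{(2)}=-\frac{g^2}{\omega_b}\hat M-\frac{g^2(2n+1)}{\omega_b+2\omega},\qquad
\hat M=\hat Z^2+\frac{\chi_k}{2}\hat A^\dagger\hat A ,
\end{equation}
where $\hat Z=\hat n_a-\hat n_c$, $\hat A=\hat a^2-\hat c^2$, and $\chi_j=n^2/(n^2-j^2)$. Thus $\ket\phi$ is the eigenvector of $\hat M$ with the largest eigenvalue $\mu$. The term $\hat Z^2$ favours having all photons on one side, as in the cat-like ground states of two-mode condensates~\cite{Cirac}. The term $\hat A^\dagger\hat A$ contains the pair hopping. We measure their competition by
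\begin{equation}
F=|\langle\mathrm{NOON}\ket\phi|^2,\qquad \ket{\mathrm{NOON}}=\frac{\ket{2n,0,0}+(-1)^k\ket{0,0,2n}}{\sqrt2}.
\end{equation}

We first take $k=1$, so that $\omega_b=2n\omega$, and write $F=F_n$. (For $n=1$ the interaction creates the two-photon NOON state directly at first order.) Define positive rational numbers by $f_0=1$ and
\begin{equation}\label{eq:rec}
c_j=\sum_{i=0}^{j-1}f_if_{j-1-i}\quad(j\le n),\qquad
f_j=\frac{2}{j(j+1)}\sum_{i=1}^{j}\chi_i\,c_i\,f_{j-i}\quad(j<n).
\end{equation}

\begin{result}\label{res:one}
For every $n\ge2$, a single phonon converts into the $2n$-photon state $\ket\phi$ according to Eq.~\eqref{eq:rabi}, with
\begin{equation}\label{eq:Gn}
|G|=\vartheta_n\,c_n\sqrt{\frac{(2n)!}{2}}\;g\left(\frac{ng^2}{2\omega_b^2}\right)^{n-1},\qquad
0.79\le\vartheta_n\le1.2,\qquad n\le c_n\le\frac{n^{2n}}{(2n-1)!}.
\end{equation}
The NOON fidelity satisfies
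\begin{equation}\label{eq:Fn}
\begin{gathered}
F_2=1,\qquad F_3=\frac12+\frac{137}{8\sqrt{1249}}\simeq0.9846,\qquad 0.99<F_n<1\quad(n\ge4),\\
\lim_{n\to\infty}F_n=\big(20\sqrt6-48\big)^{1/2}\simeq0.9949 .
\end{gathered}
\end{equation}
These values are optimal. For any bounded $\Delta$, any fixed $s$, and all $t\le g^{-s}$, the fidelity with any $2n$-photon NOON state is at most $F_n+\cO(g)$.
\end{result}

The proof is in Appendices~\ref{app:state} and~\ref{app:one}, where $\vartheta_n$ is also given explicitly. The required detuning is
\begin{equation}\label{eq:Delta}
\Delta=-\frac1{\omega_b}\left[\mu+\frac{n(2n-1)}{n+1}+\frac{n}{n-1}\right]+\cO(g^2).
\end{equation}
For $n=2$ this gives $\Delta\simeq-28/\omega_b$, the resonance found in Ref.~\cite{Mercurio}.

The exact NOON structure seen in that work is therefore special to $n\le2$. For larger $n$ the departure is small and costs little in metrology. With $N=2n$, the quantum Fisher information of $\ket\phi$ for the phase generated by $\hat Z/2$ obeys
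\begin{equation}\label{eq:QFI}
\mathcal F_Q=\bra\phi\hat Z^2\ket\phi\ge N^2-N/8,
\end{equation}
compared with the maximum $N^2$.

As examples, Eq.~\eqref{eq:R} gives
\begin{align}
n=2:\quad R&=\frac{4g^3}{3\omega_b^2}\,(u^4-v^4),\label{eq:R2}\\
n=3:\quad R&=-\frac{9g^5}{8\omega_b^4}\,(u^2-v^2)\left[\frac{135}{64}(u^2-v^2)^2+\frac{27}{10}(u^2+v^2)^2\right].
\end{align}
The six-photon coupling is then $|G|\simeq209\,g^5/\omega_b^4$. The coefficient in Eq.~\eqref{eq:R2} is twice the one printed in the arXiv version of Ref.~\cite{Mercurio}. We confirm it by a direct sum over paths in Appendix~\ref{app:checks}.

\subsection{NOON states with arbitrarily high fidelity}\label{sec:many}

The limit in Eq.~\eqref{eq:Fn} comes from pair hopping, whose relative strength is $\chi_k$. Since $\chi_k\to0$ as $k\to\infty$, a slower mirror that gives up more phonons suppresses it. The difficulty is that the energy denominators now take both signs, so positivity no longer shows that $G\neq0$. An arithmetic choice of $k$ settles this.

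\begin{result}\label{res:many}
For every $n\ge2$ there is $k_0(n)\ge2n$ with the following property. If $k\ge k_0(n)$ and $k+n$ is prime, then $G\ne0$ at the resonance $k\omega_b=2n\omega$. The state $\ket{0,k,0}$ converts into $\ket\phi$ according to Eq.~\eqref{eq:rabi}, and
\begin{equation}\label{eq:Fk}
1-F\le\frac{n^4}{25\,(k^2-n^2)^2}.
\end{equation}
\end{result}

The proof is in Appendices~\ref{app:state} and~\ref{app:many}. As there are infinitely many primes, the undriven Hamiltonian~\eqref{eq:H} generates NOON states of every even photon number with any desired fidelity. It does so with a mirror frequency below that of the cavities. The price is the high order $r=2n+k-2$. We do not give an explicit value of $k_0(n)$.

\subsection{Janus effect of arbitrary order}\label{sec:janus}

We now displace the mirror and take $\omega_b=2p\omega_a+2q\omega_c$. The conversion polynomial is a single monomial, $R=R_{pq}u^{2p}v^{2q}$, and $G=\sqrt{(2p)!\,(2q)!}\,R_{pq}$.

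\begin{result}\label{res:janus}
For all $p,q\ge1$ and fixed $\omega_a$, the ratio $R_{pq}/g^{2p+2q-1}$ is a rational function of $\Omega$. As $\Omega\to0$,
\begin{equation}\label{eq:Rpq}
R_{pq}=(-1)^p\,\frac{g\,c_p}{2\,q!}\left(\frac{g^2}{8p\,\omega_a^2}\right)^{p-1}\left(\frac{\Omega g^2}{2\omega_a^2}\right)^{q}\left[1+\cO(\Omega)\right],
\end{equation}
where $c_p>0$ is given by Eq.~\eqref{eq:rec} with $n=p$. Hence, for all but finitely many irrational $\Omega$, one phonon converts into $\ket{2p,0,2q}$ according to Eq.~\eqref{eq:rabi}.
\end{result}

The proof is in Appendix~\ref{app:janus}. Halfway through the conversion, the mirror and the two cavities share the GHZ-type state $(\ket{0,1,0}\mp i\ket{2p,0,2q})/\sqrt2$. Equation~\eqref{eq:Rpq} shows that this remains possible when the two cavity frequencies are very different.

For $p=q=1$, Eq.~\eqref{eq:R} gives
\begin{equation}\label{eq:R11}
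R_{11}=\frac{g^3}{\omega_b^2}\,\frac{\Omega(1+\Omega)^2(2\Omega^4+\Omega^3-\Omega-2)}{(2+\Omega)(1+2\Omega)}.
\end{equation}
This has the same dependence on $\Omega$ as the Janus coupling of Ref.~\cite{Mercurio}, again with a factor of two.

\subsection{Entanglement generation in polynomial time}\label{sec:fast}

The conversion time in Result~\ref{res:one} scales as $g^{1-2n}$. This can be avoided if the mirror has several vibrational modes $\hat b_j$:
\begin{equation}\label{eq:Hmm}
\hat H=\omega(\hat n_a+\hat n_c)+\sum_{j=0}^n\omega_j\hat n_j-\frac12\left(\hat x_a^2-\hat x_c^2\right)\sum_{j=0}^ng_j\hat x_j .
\end{equation}
Mode $0$ is slow and has coupling $g_0=g$. It produces the familiar optomechanical Kerr shift~\cite{Bose}, which here is $-\kappa\hat Z^2$ with $\kappa=g^2/\omega_0$. The other modes form an evenly spaced comb:
\begin{equation}\label{eq:comb}
\omega_j=2\omega-(8j-4)\kappa,\qquad g_1=\lambda\sqrt n,\qquad g_j=\lambda\sqrt{\frac{2(n+1-j)}{2j-1}}\quad(2\le j\le n).
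\end{equation}

A phonon in mode $j$ has just the energy needed to add the $j$-th pair to the cavity that is already occupied. Adding a pair to the empty cavity is off resonant. The resonant states thus form a chain of NOON states of increasing size. The couplings $g_j$ give this chain the profile for perfect state transfer~\cite{Christandl}.

\begin{result}\label{res:fast}
Let $\ket{\Psi_0}$ contain one phonon in each of the modes $1,\dots,n$ and no other excitation. Let $\ket{\Psi_n}$ be the photon state $(\ket{2n,0}+(-1)^n\ket{0,2n})/\sqrt2$ with all mechanical modes empty. Set $T=\pi/(2\lambda)$ and $\Lambda=1+\ln n$. Then, for some phase $\theta$,
\begin{equation}\label{eq:fast}
\big\lVert e^{-i\hat HT}\ket{\Psi_0}-e^{i\theta}\ket{\Psi_n}\big\rVert\le C\left(n^4\Lambda\,\frac\lambda\kappa+n^3\sqrt\Lambda\,\frac g{\omega_0}+n\,\frac{g\,\omega_0}{\lambda\,\omega}\right),
\end{equation}
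where $C$ is independent of $n$ and of all the parameters.
\end{result}

The proof is in Appendix~\ref{app:fast}. Given $g$, we can choose $\omega_0$, $\lambda$ and $\omega$ in turn so that each of the three terms equals $\varepsilon$. The error is then $\cO(\varepsilon)$, and
\begin{equation}
T=\frac{\pi\,n^7\Lambda^{3/2}}{2\,\varepsilon^2\,g}.
\end{equation}
The time scales as $1/g$ for every $n$, and all frequency ratios are polynomial in $n$ and $1/\varepsilon$. These exponents are sufficient and have not been optimized. Pulsed qubit protocols~\cite{Wang} scale better with $n$, but the present scheme needs no control once the phonons are prepared.

\section{Conclusions}\label{sec:conc}

We have shown that the undriven two-sided mirror generates NOON-type entanglement for every even photon number, and bilateral emission for any numbers of pairs. One phonon always gives a NOON fidelity above $0.98$, and we have determined the optimal value. Several phonons bring the fidelity arbitrarily close to one. With a comb of vibrational modes, this takes only polynomial time.

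Results~\ref{res:one}--\ref{res:janus} are weak-coupling statements at a fixed resonance, whereas Result~\ref{res:fast} is uniform in $n$. All of them neglect losses, so the conversion must be faster than the decay of the $2n$ photons and of the phonons. As in Ref.~\cite{Mercurio}, each cavity has a single mode and the interaction is linear in the mirror displacement. Higher powers of the displacement are known to change multiphonon couplings~\cite{Ferreri}.

The six-photon resonance is the natural next target for a circuit simulator. For Result~\ref{res:fast}, bulk acoustic resonators offer evenly spaced modes in which Fock states have been prepared~\cite{Chu}. The strong Kerr shift and the coupling profile of Eq.~\eqref{eq:comb} would still have to be engineered.

\appendix
\numberwithin{equation}{section}

\section{Effective Hamiltonian}\label{app:eff}

All our error estimates use one standard inequality (see Ref.~\cite{Burgarth} for related bounds). Let $\hat h$ be Hermitian on a finite-dimensional subspace $\cC$, and let $\hat J$ map $\cC$ linearly into the domain of $\hat H$. Differentiating $e^{-i\hat H(t-t')}\hat Je^{-i\hat ht'}\psi$ in $t'$ and integrating gives, for every unit vector $\psi\in\cC$,
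\begin{equation}\label{eq:duhamel}
\norm{e^{-i\hat Ht}\psi-e^{-i\hat ht}\psi}\le2\norm{\hat J-1}+|t|\,\norm{\hat H\hat J-\hat J\hat h}.
\end{equation}
The operator norms are taken on $\cC$.

\subsection{Schrieffer--Wolff transformation}

Let $\hat H_0$ be the Hamiltonian at $g=0$. Every normally ordered monomial is an eigenvector of $[\hat H_0,\,\cdot\,]$, and we call it resonant if the eigenvalue is zero. Removing the nonresonant monomials order by order~\cite{Bravyi} gives a formal anti-Hermitian series $\hat S=\sum_{j\ge1}g^j\hat S_j$ with
\begin{equation}
\hat H'=e^{\hat S}\hat He^{-\hat S}=\hat H_0+\sum_{j\ge1}g^j\hat K_j,\qquad[\hat H_0,\hat K_j]=0 .
\end{equation}
A commutator lowers the total degree by at least two. By induction, $\hat S_j$ and $\hat K_j$ therefore have degree at most $j+2$ in the ladder operators. They are polynomial in $\Delta$ and share the symmetries of $\hat H$, including $(g,\hat b)\to(-g,-\hat b)$. No cubic term of $\hat H$ is resonant, so $\hat K_1=0$.

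In the symmetry sector of $\ket{0,k,0}$, the eigenspace of $\hat H_0$ with energy $k\omega_b$ is $\cE=\mathbb C\ket{0,k,0}\oplus\cP$. This follows from $\gcd(k,n)=1$ in the symmetric case and from the irrationality of $\Omega$ in the Janus case.

Let $\hat h$ and $\hat J$ be the Taylor polynomials in $g$ of $\hat H'$ and $e^{-\hat S}$, of degree $r'\ge r$, restricted to $\cE$. The range of $\hat J$ consists of finite combinations of Fock states. Since $\hat He^{-\hat S}=e^{-\hat S}\hat H'$ order by order, $\hat H\hat J-\hat J\hat h=\cO(g^{r'+1})$. Equation~\eqref{eq:duhamel} then gives
\begin{equation}\label{eq:SWerror}
\norm{e^{-i\hat Ht}\psi-e^{-i\hat ht}\psi}=\cO\big(g+g^{r'+1}|t|\big),
\end{equation}
uniformly for bounded $\Delta$.

Only monomials made of $\hat a^\dagger$, $\hat c^\dagger$ and $\hat b^k$ connect $\ket{0,k,0}$ to $\cP$. They have degree $r+2$, so they first occur in $g^r\hat K_r$. We call their sum $R(\hat a^\dagger,\hat c^\dagger)\hat b^k$. By the symmetry $(g,\hat b)\to(-g,-\hat b)$, the diagonal blocks of $\hat h$ are even in $g$.

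At second order these blocks follow from ordinary degenerate perturbation theory. For $\Omega=1$ we have $\hat x_a^2-\hat x_c^2=2\hat Z+\hat A+\hat A^\dagger$, so on $\cP$
\begin{equation}
\hat K_2=-\frac{\hat Z^2}{\omega_b}-\frac{\hat A^\dagger\hat A}{4(\omega_b-2\omega)}-\frac{\hat A\hat A^\dagger}{4(\omega_b+2\omega)} .
\end{equation}
With $[\hat A,\hat A^\dagger]=4(\hat n_a+\hat n_c+1)$ this is Eq.~\eqref{eq:M}. Similarly,
\[
\bra{0,k,0}\hat K_2\ket{0,k,0}=k\Delta+\frac{k}{\omega_b-2\omega}-\frac{k+1}{\omega_b+2\omega}.
\]
Equating the two levels for $k=1$ gives Eq.~\eqref{eq:Delta}.

\subsection{The conversion term}

We say that a series $\hat X=\sum_jg^j\hat X_j$ has weight $d$ if $\deg\hat X_j\le j+d$. Define $\sym\hat X$ by keeping in each $\hat X_j$ only the monomials of degree exactly $j+d$, and substituting
\[
(\hat a^\dagger,\hat c^\dagger,\hat b)\to(u,v,z),\qquad(\hat a,\hat c,\hat b^\dagger)\to0 .
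\]
Reordering only affects lower degrees, so $\sym$ is multiplicative. The operators $\hat X_o=e^{\hat S}\hat x_oe^{-\hat S}$ have weight one. Let $\xi_a,\xi_c,\eta$ be their symbols. By parity, $\xi_a/u$, $\xi_c/v$ and $\eta$ are even in $u$ and in $v$.

The Heisenberg equations of Eq.~\eqref{eq:H}, conjugated by $e^{\hat S}$, read
\begin{equation}\label{eq:heis}
\begin{aligned}
[\hat H',[\hat H',\hat X_a]]&=\omega_a^2\hat X_a-2g\omega_a\hat X_a\hat X_b,\\
[\hat H',[\hat H',\hat X_c]]&=\omega_c^2\hat X_c+2g\Omega^2\omega_c\hat X_c\hat X_b,\\
[\hat H',[\hat H',\hat X_b]]&=\omega_b^2\hat X_b-g\omega_b(\hat X_a^2-\Omega^2\hat X_c^2).
\end{aligned}
\end{equation}
We have omitted terms containing $g^2\Delta$, which have lower degree and zero symbol.

We now take the symbol of $[\hat H',\hat X]$ for $\hat X$ of weight one. The term $\hat H_0$ gives $\cD\sym\hat X$. The top-degree part of $[\hat K_j,\hat X]$ comes from a single contraction. It can survive the substitution only for two kinds of monomials in $\hat K_j$:
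\begin{enumerate}
\item Monomials in $\hat a^\dagger,\hat c^\dagger,\hat b$ alone. Being resonant and nonconstant, they have degree at least $r+2$, so $j\ge r$.
\item Monomials with exactly one factor $\hat a$, $\hat c$ or $\hat b^\dagger$. By parity and resonance, such a monomial is a number operator times one of the first kind, up to ordering. Hence $j\ge r+2$.
\end{enumerate}

Below order $g^r$, the commutator with $\hat H'$ therefore acts on symbols as $\cD$, and Eq.~\eqref{eq:heis} becomes Eq.~\eqref{eq:gen}. The iteration meets no zero divisor there. Indeed, a monomial of $\xi_a$ with $\cD=\pm\omega_a$ is a resonant monomial in $u,v,z$ multiplied by $u^{\pm1}$. Apart from $u$ itself, it has degree at least $r+1$ and hence order at least $g^r$. The same argument applies to $\xi_c$ and $\eta$.

At order $g^r$, the term $R\hat b^k$ also contracts with the part of $\hat X$ of order $g^0$. This part is $\hat b+\hat b^\dagger$ for $\hat X_b$, and $\omega_b(\hat b^\dagger-\hat b)$ for $[\hat H',\hat X_b]$. Since $\cD=\omega_b$ on $Rz^{k-1}$, the last line of Eq.~\eqref{eq:heis} gives, through order $g^r$,
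\begin{equation}
\cD^2\eta+2k\omega_b\,Rz^{k-1}=\omega_b^2\eta-g\omega_b\sigma .
\end{equation}
The component with $\cD=\omega_b$ is Eq.~\eqref{eq:R}.

\subsection{Reduction to two levels}

Take $r'=r$. The lowest eigenvalue of $\hat K_2$ on $\cP$ is simple (Appendix~\ref{app:state}). The photon block of $\hat h$ thus has a lowest eigenvalue $E$, with eigenvector $\phi_g=\phi+\cO(g^2)$, separated from the others by a gap of order $g^2$.

The difference between the phonon entry of $\hat h$ and $E$, divided by $g^2$, is analytic in $(g^2,\Delta)$. At $g=0$ it is linear in $\Delta$ with slope $k$. By the implicit function theorem, it vanishes for some analytic $\Delta(g)$.

Write $\sqrt{k!}\,R\ket{0,0,0}=G_g\phi_g+\rho$ with $\rho\perp\phi_g$. Then $G_g=G[1+\cO(g^2)]$ and $\rho=\cO(g^r)$. Let $\hat h_\perp$ be the photon block on the complement of $\phi_g$, and set $y=(E-\hat h_\perp)^{-1}\rho=\cO(g^{r-2})$.

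Apply Eq.~\eqref{eq:duhamel} to $\hat h$ and the two-level Hamiltonian $E+G_g\sigma_x$ on the span of $\ket{0,k,0}$ and $\phi_g$. We use the map that adds $y$ to $\ket{0,k,0}$ and fixes $\phi_g$. The residuals are $\langle\rho|y\rangle\ket{0,k,0}$ and $-G_gy$, both $\cO(g^{2r-2})$. For $t=\cO(g^{-r})$ the error is $\cO(g^{r-2})$, which is $\cO(g)$ because $r\ge3$. Together with Eq.~\eqref{eq:SWerror}, this proves Eq.~\eqref{eq:rabi}.

\subsection{Checks}\label{app:checks}

Consider the third-order amplitude from $\ket{0,1,0}$ to $\ket{4,0,0}$, with $\omega=1$ and $\omega_b=4$. Two steps create pairs, giving a factor $\sqrt{24}$. The remaining step involves $2\hat Z$, which equals $0$, $4$ or $8$ when it comes first, second or third. The phonon number follows $1,0,1,0$ with weight $1$, or $1,2,1,0$ with weight $2$. The sum over paths is
\begin{equation}
\left(-\frac g2\right)^3\sqrt{24}\left[4\left(\frac1{2(-2)}+\frac2{(-6)(-2)}\right)+8\left(\frac1{2(-4)}+\frac2{(-6)(-4)}\right)\right]=\sqrt{24}\,\frac{g^3}{12}.
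\end{equation}
This equals $\sqrt{24}\cdot4g^3/(3\omega_b^2)$, in agreement with Eq.~\eqref{eq:R2}.

Equation~\eqref{eq:R} also reproduces two published multiphonon couplings. For $k=2$, $n=1$ it gives $R=-g^2(u^2+v^2)/\omega_b$, as in Ref.~\cite{Mercurio}. For one cavity with $k=3$, $n=1$ it gives $R=-9g^3u^2/(8\omega_b^2)$. After the change of convention $g\to-2g$, this is the matrix element $18\sqrt3\,g^3/\omega_b^2$ of Ref.~\cite{Zhong}.

\section{Structure of the entangled state}\label{app:state}

At the symmetric resonances considered, $n$ or $k$ is odd, so $\ket{n,0,n}\notin\cP$. An orthonormal basis of $\cP$ is
\begin{equation}
e_l=\frac{\ket{2n-2l,0,2l}+(-1)^k\ket{2l,0,2n-2l}}{\sqrt2},\qquad0\le l\le L=\Big\lfloor\frac{n-1}2\Big\rfloor ,
\end{equation}
and $e_0$ is the NOON state. For $n=2$ it is the only basis vector, so $F=1$.

Let $n\ge3$, $\chi=\chi_k$ and $\phi=\sum_l\psi_le_l$. We use
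\[
\hat A^\dagger\hat A=\hat n_a(\hat n_a-1)+\hat n_c(\hat n_c-1)-\hat a^{\dagger2}\hat c^2-\hat a^2\hat c^{\dagger2}.
\]
The eigenvalue equation of $\hat M$ becomes
\begin{equation}\label{eq:jacobi}
\begin{gathered}
(w_l+\delta)\psi_l+\tau_{l-1}\psi_{l-1}+\tau_l\psi_{l+1}=0,\\
w_l=(16+4\chi)\,l(n-l),\qquad\tau_l=\frac\chi2\sqrt{(2n-2l)(2n-2l-1)(2l+1)(2l+2)} .
\end{gathered}
\end{equation}
Here $\delta=\mu-\bra{e_0}\hat M\ket{e_0}\ge0$ and $\psi_{-1}=0$. At the other end, $\psi_{L+1}=0$ for even $n$ and $\psi_{L+1}=(-1)^k\psi_L$ for odd $n$.

The matrix is tridiagonal with nonzero off-diagonal entries, so its spectrum is simple. By the Perron--Frobenius theorem, no $\psi_l$ with $0\le l\le L$ vanishes, and their signs alternate when $\chi>0$. In particular $F<1$.

\paragraph{Decay of the components.}
For $1\le l\le L$, put $m=n-l\ge l+1$. Then
\begin{equation}\label{eq:tau}
\begin{aligned}
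\frac{|\tau_{l-1}|}{lm}&=2|\chi|\sqrt{\Big(1+\frac1m\Big)\Big(1+\frac1{2m}\Big)\Big(1-\frac1{2l}\Big)}\le\sqrt6\,|\chi|,\\
\frac{|\tau_l|}{lm}&=2|\chi|\sqrt{\Big(1-\frac1{2m}\Big)\Big(1+\frac1{2l}\Big)\Big(1+\frac1l\Big)}\le2\sqrt3\,|\chi| .
\end{aligned}
\end{equation}
If $|\psi_{l+1}|\le|\psi_l|$, which holds at $l=L$, Eq.~\eqref{eq:jacobi} gives
\begin{equation}
|\psi_l|\le\gamma\,|\psi_{l-1}|,\qquad\gamma=\frac{\sqrt6\,|\chi|}{16+4\chi-2\sqrt3\,|\chi|}.
\end{equation}
In both cases below $0<\gamma<1$, so downward induction gives this bound for all $l\ge1$. It follows that $1-F\le\gamma^2$.

For $k\ge2n$ we have $-1/3\le\chi<0$, and so $\gamma\le|\chi|/5$. This proves Eq.~\eqref{eq:Fk}. For $k=1$ we have $1<\chi\le9/8$, and so $\gamma<1/6$.

\paragraph{Single-phonon fidelities.}
For $n=3$, Eq.~\eqref{eq:jacobi} is a $2\times2$ problem with diagonal entries $0$ and $w_1-\tau_1=137/4$, and with $\tau_0^2=1215/64$. Its solution gives $F_3$.

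For $n\ge4$ we have $\chi\le16/15$. At $l=1$ we also have $m\ge3$, so Eq.~\eqref{eq:tau} gives $\tau_0/(n-1)\le2\sqrt7\chi/3$. Using $|\psi_2|\le|\psi_1|/6$, we find
\begin{equation}
\left|\frac{\psi_1}{\psi_0}\right|\le\frac{2\sqrt7\,\chi/3}{16+4\chi-\chi/\sqrt3}<0.096 .
\end{equation}
Hence $1-F_n<0.096^2\cdot36/35<0.01$.

These bounds give $\sum_ll\,\psi_l^2<1/64$ for every $n$. Since $\hat Z^2e_l=[N^2-16\,l(n-l)]e_l$, Eq.~\eqref{eq:QFI} follows.

As $n\to\infty$, $w_l/n\to20\,l$ and $\tau_l/n\to\sqrt{(2l+1)(2l+2)}$. These are the matrix elements of $10\,\hat d^\dagger\hat d+\hat d^2+\hat d^{\dagger2}$ between the even Fock states of a boson $\hat d$. Moreover, $|\psi_l|\le6^{-l}$ and $\delta/n=-\tau_0\psi_1/(n\psi_0)$ is bounded. Every limit point of $(\psi_l)$ is therefore a normalized eigenvector of this operator with alternating signs.

The ground state of that operator is a squeezed vacuum with $\tanh2\varrho=1/5$, and its signs also alternate. The two vectors cannot be orthogonal, so they coincide. Thus $F_n\to1/\cosh\varrho=(20\sqrt6-48)^{1/2}$.

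\paragraph{Optimality.}
Use Eq.~\eqref{eq:SWerror} with $r'\ge\max(r,s)$. On $\cE$ we have $(\hat h-\omega_b)/g^2=\hat K_2+\cO(g)$, and $\hat K_2$ does not connect $\ket{0,1,0}$ to $\cP$.

The photon levels of $\hat K_2$ are simple and independent of $\Delta$. At most one of them, with eigenvector $\phi'$, is closer to the phonon level than half their minimal spacing. The span of $\ket{0,1,0}$ and $\phi'$ (or of $\ket{0,1,0}$ alone, if there is no such level) is then a spectral subspace of $\hat K_2$ with a gap bounded below. It lies within $\cO(g)$ of an invariant subspace of $\hat h$.

The evolving state therefore stays within $\cO(g)$ of this span for $t\le g^{-s}$. Its fidelity with any NOON state is at most $|\langle e_0|\phi'\rangle|^2+\cO(g)$. Since $F_n>1/2$, no eigenvector has a larger overlap with $e_0$ than $\phi$. This proves the last claim of Result~\ref{res:one}.

\section{Nonvanishing of the couplings}\label{app:nonzero}

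Throughout this appendix we write $\xi_a=uf$ and $\xi_c=vh$, where $f$ and $h$ are series in $u^2$, $v^2$ and $z$. For $k=1$, Eq.~\eqref{eq:R} only involves their values at $z=0$.

\subsection{One phonon}\label{app:one}

Write $R=\sum_{l=0}^nR_l\,u^{2n-2l}v^{2l}$, with $R_{n-l}=-R_l$ by reflection symmetry, and let $\zeta=g^2/(4\omega\omega_b)=ng^2/(2\omega_b^2)$.

On terms of degree $2j$ in $(u,v)$, with $1\le j<n$, the divisors in Eq.~\eqref{eq:gen} are $4\omega^2j(j+1)$ for $f$ and $h$, and $-\omega_b^2/\chi_j$ for $\eta$. At $v=0$, comparison with Eq.~\eqref{eq:rec} gives $f=\sum_jf_j(-\zeta u^2)^j$. Hence
\begin{equation}\label{eq:R0}
R_0=(-1)^n\,\frac g2\,c_n\,\zeta^{n-1}.
\end{equation}

To bound $c_n$, put $\Pi_j=\chi_1\cdots\chi_j$. The $\chi_j$ exceed one and increase with $j$, so $\Pi_i\Pi_j\le\Pi_{i+j}$. Induction in Eq.~\eqref{eq:rec} then gives $1\le f_j\le\Pi_j$ and $j\le c_j\le j\,\Pi_{j-1}$. Since $\Pi_{n-1}=n^{2n-1}/(2n-1)!$, we obtain the bounds in Eq.~\eqref{eq:Gn}.

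Now make every sign in the recursion positive, so that in particular $\sigma$ becomes $\xi_a^2+\xi_c^2$. By induction, the new coefficients dominate the absolute values of the old ones. The new recursion is invariant under rotations of $(u,v)$, and its solution is $f=h=\sum_jf_j[\zeta(u^2+v^2)]^j$. Therefore
\begin{equation}
|R_l|\le\binom nl|R_0| .
\end{equation}

Inserting Eq.~\eqref{eq:R0} into Eq.~\eqref{eq:G} gives Eq.~\eqref{eq:Gn}, with
\begin{equation}
\vartheta_n=\left|\sum_{l=0}^L\psi_l\,\frac{R_l}{R_0}\binom{2n}{2l}^{-1/2}\right| .
\end{equation}
Vandermonde's identity implies $\binom nl^2\le\binom{2n}{2l}$. The terms with $l\ge1$ thus total at most $|\psi_0|\sum_{l\ge1}6^{-l}=|\psi_0|/5$ in modulus. As $0.99<|\psi_0|\le1$, we get $0.79\le\vartheta_n\le1.2$. This completes the proof of Result~\ref{res:one}.

\subsection{Several phonons}\label{app:many}

Let $P=k+n$ be prime, with $k\ge2n$. Since $R\propto g^r$, we may choose units and set $\omega_b=n$, $2\omega=k$, $g=1$. All coefficients are then rational. Congruences below are modulo $P$, for rationals whose denominators are prime to $P$. We first compute $R$ modulo $P$, and then show that it cannot be orthogonal to $\phi$.

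\paragraph{The conversion term modulo $P$.}
Set $u^2=PU$ and $v^2=PV$, so that $\sigma=P\tilde\sigma$ with $\tilde\sigma=Uf^2-Vh^2$. A subscript $ij$ denotes the part of degree $i$ in $(U,V)$ and degree $j$ in $z$. With $\nu=ik-jn$, Eq.~\eqref{eq:gen} reads
\begin{equation}
\nu(\nu+k)f_{ij}=-k[f\eta]_{ij},\qquad\nu(\nu+k)h_{ij}=k[h\eta]_{ij},\qquad(n^2-\nu^2)\eta_{ij}=nP\tilde\sigma_{ij}.
\end{equation}
Equation~\eqref{eq:R} says that $R$ is proportional to $\tilde\sigma_{n,k-1}$. This only requires the terms with $i\le n-1$ and $j\le k-1$, for which $s=i+j\le P-2$.

Since $\nu\equiv-ns$, we have $\nu(\nu+k)\equiv n^2s(s+1)$, which is invertible for $1\le s\le P-2$. Likewise $n^2-\nu^2\equiv n^2(1-s^2)$ is invertible for $2\le s\le P-2$. The two terms with $s=1$ are $\eta_{01}=z$ and $\eta_{10}=n(U-V)/(n-k)$.

By induction, no denominator contains $P$, and $\eta\equiv y$ with $y=z+(U-V)/2$. The equations for $f$ and $h$ then give, in the required range,
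\begin{equation}
f\equiv\sum_s\frac{(y/n)^s}{s!\,(s+1)!},\qquad h\equiv\sum_s\frac{(-y/n)^s}{s!\,(s+1)!}.
\end{equation}
By Vandermonde's identity, the coefficient of $(y/n)^s$ in $f^2$ is $\binom{2s+2}{s}/[(s+1)!]^2$. At $s=P-2$ it is invertible modulo $P$, and so is $\binom{P-2}{k-1}$. As $P-2$ is odd, $h^2$ has the opposite coefficient. Hence a rational multiple $\tilde R$ of $R$ satisfies
\begin{equation}\label{eq:Rmod}
\tilde R\equiv(u^2+v^2)(u^2-v^2)^{n-1}.
\end{equation}

\paragraph{An integer matrix.}
Represent $\cP$ by polynomials, with $\hat a^\dagger=u$, $\hat a=\partial_u$, and similarly for $\hat c$. Because $k+n$ is odd, this space does not depend on $k$. In the basis $u^{2n-2l}v^{2l}+(-1)^ku^{2l}v^{2n-2l}$, the matrix
\begin{equation}
\mathsf M(D)=2D\hat Z^2-n^2\hat A^\dagger\hat A
\end{equation}
has entries in $\mathbb Z[D]$. Let $\Phi(x,D)=\det[x-\mathsf M(D)]$. At $D=k^2-n^2$, which is a multiple of $P$, we have $\mathsf M=2D\hat M$.

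In the modes $(\hat a\pm\hat c)/\sqrt2$ one has $\hat A^\dagger\hat A=4\hat n_+\hat n_-$. Its eigenvectors in $\cP$ are $\ket{n+m,n-m}+\ket{n-m,n+m}$, with odd $m$ between $1$ and $n$. The roots of $\Phi(x,0)$ are thus $-4n^2(n^2-m^2)$. The lowest one is $x_*=-4n^2(n^2-1)$, and its eigenvector is the right-hand side of Eq.~\eqref{eq:Rmod}. Since $P>n+1$, $x_*$ is a simple root also modulo $P$.

\paragraph{Factors of the characteristic polynomial.}
Here we use an argument due to Runge~\cite{Runge}. The spectrum of $\hat Z^2$ on $\cP$ is simple. For large $|D|$, the roots of $\Phi$ are therefore convergent Laurent series
\[
x_l(D)=2D(2n-4l)^2+\cO(1)
\]
in $1/D$, with rational coefficients. The state $\phi$ belongs to $x_0$.

For a set $I$ of indices, let $\Psi_I=\prod_{l\in I}[x-x_l(D)]$. Suppose that its coefficients are integers for infinitely many positive integers $D$. Take one coefficient, multiply it by the common denominator of its polynomial part, and subtract that part. The remainder is an integer at those values of $D$ and tends to zero. It vanishes at points accumulating at infinity, and hence identically. So $\Psi_I$ is a polynomial factor of $\Phi$, and $\Psi_I\in\mathbb Z[x,D]$ by Gauss's lemma.

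There are finitely many sets $I$. Thus, for all $k$ beyond some $k_0(n)$, the minimal polynomial $\mathsf m(x)$ of $x_0(D)$ over $\mathbb Q$ equals $\Psi_I(x,D)$, with $0\in I$ and $\Psi_I\in\mathbb Z[x,D]$.

For large negative $D$, $x_0(D)$ is the lowest eigenvalue of $\mathsf M(D)$. The lowest eigenvalue is simple for every real $D$, because the matrix is tridiagonal with nonzero off-diagonal entries. It is therefore analytic in $D$, and remains a root of $\Psi_I$ up to $D=0$. Hence $\Psi_I(x_*,0)=0$, and at $D=k^2-n^2$ we obtain
\begin{equation}\label{eq:mroot}
\mathsf m(x_*)\equiv0 .
\end{equation}

\paragraph{Conclusion.}
Suppose that $G=0$, so that $\tilde R$ has no component along $\phi$. The minimal polynomial of the vector $\tilde R$ under $\mathsf M$ is rational and does not vanish at $x_0$. It is thus coprime to $\mathsf m$, and it divides the integer polynomial $\mathsf q=\Phi/\mathsf m$. So $\mathsf q(\mathsf M)\tilde R=0$.

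Modulo $P$, we have $\mathsf M\equiv\mathsf M(0)$, and $\tilde R$ is a nonzero eigenvector with eigenvalue $x_*$. Hence $\mathsf q(x_*)\equiv0$. With Eq.~\eqref{eq:mroot}, this makes $x_*$ a double root of $\Phi(x,0)$ modulo $P$, a contradiction. Thus $G\neq0$, which completes the proof of Result~\ref{res:many}.

\subsection{Janus effect}\label{app:janus}

Set $\omega_a=1$, $U=u^2$ and $V=\Omega v^2$, so that $\sigma=Uf^2-\Omega Vh^2$. A subscript $ij$ now denotes the coefficient of $U^iV^j$. With $\nu=i+j\Omega$ and $\omega_b=2(p+q\Omega)$, Eq.~\eqref{eq:gen} reads
\begin{equation}\label{eq:janusrec}
\begin{gathered}
2\nu(\nu+1)f_{ij}=-g[f\eta]_{ij},\qquad2\nu(\nu+\Omega)h_{ij}=g\Omega^3[h\eta]_{ij},\\
(\omega_b^2-4\nu^2)\eta_{ij}=g\omega_b\sigma_{ij}.
\end{gathered}
\end{equation}
The coupling is $R_{pq}=-\frac g2\Omega^q\sigma_{pq}$, which is rational in $\Omega$. We let $\Omega\to0$ and use induction on $i+j$, for $j\le q$.

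For $i=0$, Eq.~\eqref{eq:janusrec} gives $\eta_{01}=-g\Omega/(2p)+\cO(\Omega^2)$. It also gives $h_{0j}=\cO(\Omega^2)$ for $j\ge1$, and $\eta_{0j}=\cO(\Omega^3)$ for $j\ge2$. The equation for $f_{0j}$ then tends to $jf_{0j}=g^2f_{0,j-1}/(4p)$, so that
\[
\sum_jf_{0j}V^j\to e^{g^2V/(4p)}.
\]

For $1\le i<p$, all divisors have nonzero limits. Thus $f_{ij}$ and $\eta_{ij}$ converge, and $h_{ij}=\cO(\Omega^3)$. For $i=p$ and $j<q$, we have $\eta_{pj}=\cO(\Omega^{-1})$. These terms affect $\sigma_{pq}$ only through $h_{pj}=\cO(\Omega^2)$.

In the limit, $h$ and $\eta_{0j}$ therefore drop out of $\sigma_{pq}$ and of the equations for $f_{ij}$ and $\eta_{ij}$ with $1\le i<p$. What remains is the recursion of Appendix~\ref{app:one} at $v=0$, with $n=p$ and with $u$ replaced by $u\,e^{g^2V/(4p)}$. Consequently, $\sigma_{pq}$ tends to the coefficient of $V^q$ in
\begin{equation}
(-1)^{p-1}c_p\left(\frac{g^2}{8p}\right)^{p-1}e^{g^2V/2}.
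\end{equation}
This is Eq.~\eqref{eq:Rpq}. A rational function that is not identically zero has finitely many zeros, which proves Result~\ref{res:janus}.

\section{Error bound for the multimode mirror}\label{app:fast}

All constants in this appendix are absolute. We may assume that each term in the bracket of Eq.~\eqref{eq:fast} is at most one, since otherwise the bound holds with $C=2$. Put $\beta=g/\omega_0$ and $w=\lambda n^2\sqrt\Lambda$. The assumption implies
\begin{equation}\label{eq:scales}
n\beta\le1,\qquad\lambda\le w\le\kappa\le g,\qquad ng\le\omega_0\le\omega,\qquad n^2\kappa\le\omega_0 .
\end{equation}

Define $\hat B=\sum_{j\ge1}g_j\hat b_j$, $\delta_j=(8j-4)\kappa$, and $\hat{\mathcal N}=\hat n_a+\hat n_c+2\sum_{j\ge1}\hat n_j$. Then $\hat H=\omega\hat{\mathcal N}+\hat V_0+\hat V'$ with $\hat V'=\sum_{m=\pm2,\pm4}\hat V_m$, where $[\hat{\mathcal N},\hat V_m]=m\hat V_m$, $\hat V_{-m}=\hat V_m^\dagger$, and
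\begin{equation}
\begin{aligned}
\hat V_0&=\omega_0\hat n_0-g\hat Z\hat x_0-\sum_{j\ge1}\delta_j\hat n_j+\hat W,&\qquad\hat W&=-\tfrac12(\hat B\hat A^\dagger+\hat B^\dagger\hat A),\\
\hat V_2&=-\tfrac g2\hat A^\dagger\hat x_0-\hat Z\hat B^\dagger,&\qquad\hat V_4&=-\tfrac12\hat A^\dagger\hat B^\dagger .
\end{aligned}
\end{equation}
On states with $\mathcal N\le2n+8$, the operators $\hat Z$, $\hat A$ and $\hat A^\dagger$ have norm $\cO(n)$. Since $\sum_{j\ge1}g_j^2\le2\lambda^2n\Lambda$, the operators $\hat B$ and $\hat B^\dagger$ have norm $\cO(\lambda n\sqrt\Lambda)$. Hence $\norm{\hat W}=\cO(w)$ there.

\paragraph{Slow mode and counter-rotating terms.}
Let $\cE$ now be the finite-dimensional space with $\mathcal N=2n$, even photon numbers, and mode $0$ empty. On it define
\begin{equation}
\hat h=\hat h_{\rm d}+\hat W,\qquad\hat h_{\rm d}=2n\omega-\kappa\hat Z^2-\sum_{j\ge1}\delta_j\hat n_j .
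\end{equation}
Take $\hat J=(1-\hat Y)\hat J_0$, with $\hat J_0=\exp[\beta\hat Z(\hat b_0^\dagger-\hat b_0)]$ and $\hat Y=\sum_{m\ne0}\hat V_m/(m\omega)$.

On $\cE$, the displacement $\hat J_0$ gives $(\omega_0\hat n_0-g\hat Z\hat x_0)\hat J_0=-\kappa\hat J_0\hat Z^2$. Also $[\omega\hat{\mathcal N},\hat Y]=\hat V'$. Therefore, exactly,
\begin{equation}\label{eq:residual}
\hat H\hat J-\hat J\hat h=(1-\hat Y)[\hat W,\hat J_0]+\big([\hat Y,\hat V_0]-\hat V'\hat Y\big)\hat J_0\quad\text{on }\cE .
\end{equation}

For each value of $Z$, $\hat J_0$ puts mode $0$ in a coherent state of amplitude at most $2n\beta\le2$. Thus $\norm{\hat J_0-1}\le2n\beta$ on $\cE$, and monomials of degree at most three in $\hat b_0,\hat b_0^\dagger$ are $\cO(1)$ on $\hat J_0\cE$. By Eq.~\eqref{eq:scales}, each factor $\hat V_m$ with $m\neq0$ in Eq.~\eqref{eq:residual} then contributes $\cO(ng)$, and $\hat V_0$ contributes $\cO(\omega_0)$. Hence
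\begin{equation}
\norm{\hat J-1}=\cO\Big(n\beta+\frac{ng}\omega\Big),\qquad\norm{\hat H\hat J-\hat J\hat h}=\cO\Big(n\beta w+\frac{ng\omega_0}{\omega}\Big).
\end{equation}
At $T=\pi/(2\lambda)$, Eq.~\eqref{eq:duhamel} bounds the error of replacing $\hat H$ by $\hat h$ by the last two terms of Eq.~\eqref{eq:fast}.

\paragraph{Reduction to a chain.}
For $1\le j\le n$, let $\ket{\Psi_j}$ be the photon state $(\ket{2j,0}+(-1)^j\ket{0,2j})/\sqrt2$, with one phonon in each of the modes $j+1,\dots,n$ and the other modes empty. Let $\cC$ be the span of $\ket{\Psi_0},\dots,\ket{\Psi_n}$. Since $\sum_{i\le j}\delta_i=4j^2\kappa$, all these states have the same eigenvalue $E=2n\omega-4n^2\kappa$ of $\hat h_{\rm d}$.

Acting on $\ket{\Psi_j}$, the operator $\hat W$ can do three things:
\begin{itemize}
\item It can use the phonon of a mode $i>j$ to add a pair to the occupied cavity (to either cavity if $j=0$). The energy changes by $\delta_i-\delta_{j+1}$.
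\item It can use that phonon to add a pair to the empty cavity, for $j\ge1$. The energy changes by $\delta_i+\delta_j>0$.
\item It can remove a pair and add a phonon to a mode $i$. The energy changes by $\delta_j-\delta_i$.
\end{itemize}
The only resonant outcomes are $\ket{\Psi_{j\pm1}}$. Let $\hat\Pi$ project on the eigenspace of $\hat h_{\rm d}$ with eigenvalue $E$. Then $\hat\Pi\hat W$ maps $\cC$ into itself, and Eq.~\eqref{eq:comb} gives
\begin{equation}
\bra{\Psi_j}\hat W\ket{\Psi_{j-1}}=-\lambda\sqrt{j(n+1-j)} .
\end{equation}
So $\hat\Pi\hat W=-2\lambda\hat S_x$ on $\cC$, where $\hat S_x$ is a spin-$n/2$ operator. At time $T$ it has generated a rotation by $\pi$, which maps $\ket{\Psi_0}$ to $\ket{\Psi_n}$ up to a phase.

All eigenvalues of $\hat h_{\rm d}$ lie in $E+4\kappa\mathbb Z$. The operator $\hat X=(E-\hat h_{\rm d})^{-1}(1-\hat\Pi)\hat W$ therefore has norm $\cO(w/\kappa)$. On $\cC$,
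\begin{equation}
\hat h(1+\hat X)-(1+\hat X)(E+\hat\Pi\hat W)=\hat W\hat X-\hat X\hat\Pi\hat W=\cO(w^2/\kappa).
\end{equation}
A second use of Eq.~\eqref{eq:duhamel} bounds the remaining error by $\cO(w/\kappa+w^2T/\kappa)=\cO(n^4\Lambda\lambda/\kappa)$. This is the first term of Eq.~\eqref{eq:fast}, and Result~\ref{res:fast} is proved.

\end{document}
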